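\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\leb}{{\mathcal L}}
\newcommand{\Ps}{{\mathcal P}}
\newcommand{\As}{{\mathcal A}}
\newcommand{\Ms}{{\mathcal M}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}

\title[OPEN MAXIMIZERS FOR STEKLOV EIGENVALUES]
{EXISTENCE OF OPEN MAXIMIZERS FOR STEKLOV \\ EIGENVALUES IN DIMENSION $N \ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

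\begin{abstract}
We prove that every Steklov eigenvalue has a maximizer among the bounded open
subsets of $\R^N$ with finite perimeter and given volume, and that all the
maximizers of the relaxed problem are open.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om \subseteq \R^N$ be a bounded open set with Lipschitz boundary, and
consider the Steklov problem
\begin{equation}
\label{stek}
\left\{
\begin{array}{ll}
\Delta u=0 & \text{in } \Om \\
\frac{\partial u}{\partial \nu}=\sigma u & \text{on } \partial\Om,
\end{array}
\right.
\end{equation}
whose weak form is
$$
\int_\Om \nabla u \cdot \nabla v=\sigma\int_{\partial \Om} uv\,d\hs^{N-1}
\qquad\text{for all } v \in C^\infty_c(\R^N).
$$
Its eigenvalues form a sequence $0=\sigma_0(\Om)\le\sigma_1(\Om)\le\cdots$.
For a given $k \ge 1$, we ask whether the scale invariant problem
\begin{equation}
\label{pb}
\max_\Om\; |\Om|^{\frac1N}\sigma_k(\Om)
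\end{equation}
is solved by an open set.

For $k=1$ the ball is optimal, by the theorem of Weinstock \cite{We} for simply
connected planar domains and by that of Brock \cite{Br} in general. For $k \ge 2$
the supremum is finite \cite{CEG}, and candidate shapes have been computed in
\cite{AKO} and \cite{An}. The class of Lipschitz sets is not compact, so an
existence theory needs eigenvalues on rougher sets. Bogosel, Bucur and Giacomini
\cite{BBG} defined them in 2017 on every set of finite perimeter, taking the
boundary integral on the reduced boundary and the test functions on the whole of
$\R^N$. We use this definition throughout.

In dimension $N=2$, they obtained an optimal open set, which is a union of at
most $k$ Jordan domains.

In dimension $N \ge 3$, they proved that (\ref{pb}) has a solution among sets of
finite perimeter, and that this solution is bounded. Such a set is only
measurable. As far as we know, it was left undecided whether it is open, or even
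whether it has an interior point, so that the first equation in (\ref{stek})
could have been meaningless. The incompleteness of the existence theory is also
pointed out in \cite{BA}. For Dirichlet eigenvalues with a perimeter constraint,
De Philippis and Velichkov \cite{DV} deduced openness from a one-sided minimality
of the perimeter, which in their problem is a consequence of monotonicity under
inclusion. Steklov eigenvalues have no such monotonicity.

We show that they are nevertheless monotone under one particular enlargement. If
$F$ minimizes
$$
P(G)+\sigma_k(E)\,|G| \qquad\text{among the sets } G \supseteq E,
$$
where $P$ is the perimeter, then $\sigma_j(F)\ge\sigma_j(E)$ for all $j \le k$.
The proof uses neither eigenfunctions nor any regularity of $E$, and it is not
affected by the multiplicity of the eigenvalues.

From this we deduce our main theorem: for all $N$ and $k$, every solution of
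(\ref{pb}) among sets of finite perimeter is a bounded open set $\Om$. Its mean
curvature is at least $-\sigma_k(\Om)$ in a variational sense, its complement is
connected and satisfies a uniform density estimate, and almost every point of its
reduced boundary is touched by an interior ball. Moreover $\sigma_k(\Om)$, which
is defined only as a min-max level, is a true eigenvalue: the weak form of
(\ref{stek}) has a nontrivial solution, harmonic in $\Om$. For $N=3$ we also
prove that $\partial\Om$ has zero volume and that $\Om$ is the interior of its
closure.

We do not prove that $\partial \Om$ is Lipschitz. In particular we do not show
that the maximum equals the supremum over Lipschitz sets, which it dominates, nor
that smooth functions are dense in $H^1(\Om)$.

Section \ref{prel} fixes the notation. Section \ref{aux} contains the
monotonicity property and some geometric estimates, which are applied to the
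optimal sets in Section \ref{main}. The two examples of Section \ref{exs} show
that almost optimal sets may have empty interior, and that the curvature bound
alone does not exclude cusps.

\section{Notation and preliminaries}
\label{prel}

The integers $N\ge2$ and $k \ge 1$ are fixed. We write $B_r(x)$ for open balls,
$\omega_N:=|B_1|$, and $x=(x',x_N)\in\R^{N-1}\times\R$. Unless stated otherwise,
$c$ and $C$ are positive constants depending only on $N$.

\vskip10pt\noindent
{\it Sets of finite perimeter.}\;
Let $\Ps$ be the family of Borel sets $E\subseteq\R^N$ with $0<|E|<\infty$ and
$P(E)<\infty$. We denote by $\partial^*E$ the reduced boundary, by $\nu_E$ the
outer normal, and by $E^{(t)}$ the set of points where $E$ has density $t$. We
let $\mu_E$ be the restriction of $\hs^{N-1}$ to $\partial^*E$. We refer to
\cite{Ma} for the compactness, blow-up and slicing theorems, for the
isoperimetric inequalities, and for the following facts.

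By Federer's theorem, $\hs^{N-1}$-almost every point belongs to
$E^{(0)}\cup E^{(1)}\cup\partial^*E$. Up to $\hs^{N-1}$-negligible sets,
\begin{equation}
\label{oper}
\begin{aligned}
\partial^*(E\cup G)&=(\partial^*G\cap E^{(0)})\cup(\partial^*E\cap G^{(0)})
\cup\{\nu_E=\nu_G\},\\
\partial^*(G\setminus E)&=(\partial^*G\cap E^{(0)})\cup(\partial^*E\cap G^{(1)})
\cup\{\nu_E=-\nu_G\}.
\end{aligned}
\end{equation}
The outer normal to $G\setminus E$ is $-\nu_E$ on the second piece and $\nu_G$ on
the other two. If $A$ is a smooth bounded open set with
$\mu_E(\partial A)=\mu_F(\partial A)=0$, then
\begin{equation}
\label{glue}
P\big((E\cap A)\cup(F\setminus A)\big)=\mu_E(A)+\mu_F(\R^N\setminus A)
+\hs^{N-1}\big((E^{(1)}\triangle F^{(1)})\cap\partial A\big).
\end{equation}
If $v$ is Lipschitz with compact support, the Sobolev inequality in $BV$ applied
to $v^2\chi_E$ gives
\begin{equation}
\label{sob}
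\Big(\int_E|v|^{\frac{2N}{N-1}}\Big)^{\frac{N-1}{N}}
\le C\Big(\int_E|v||\nabla v|+\int v^2\,d\mu_E\Big).
\end{equation}
By the H\"older and Young inequalities, it follows that
\begin{equation}
\label{fried}
\int_E v^2\le C\big(1+|E|^{\frac2N}\big)\Big(\int_E|\nabla v|^2+\int v^2\,d\mu_E\Big).
\end{equation}

\vskip10pt\noindent
{\it Steklov eigenvalues.}\;
For $E\in\Ps$, $\sigma>0$ and $v\in C^\infty_c(\R^N)$, set
$$
Q_{\sigma,E}(v):=\int_E|\nabla v|^2-\sigma\int v^2\,d\mu_E,
\qquad Q_E:=Q_{1,E}.
$$
Let $\ind Q_{\sigma,E}$ be the supremum of the dimensions of the subspaces on
which this form is negative definite. By mollification, the index does not change
if we allow Lipschitz functions with compact support. The min-max values of
\cite{BBG} can be written as
$$
\sigma_j(E):=\inf\{\sigma>0\,:\,\ind Q_{\sigma,E}\ge j+1\},\qquad j\ge0.
$$
For a bounded Lipschitz open set they are the eigenvalues of (\ref{stek}). We
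have $\sigma_j(tE)=\sigma_j(E)/t$ and, for $\sigma>0$,
\begin{equation}
\label{index}
\sigma_j(E)\ge\sigma\quad\Longleftrightarrow\quad \ind Q_{\sigma,E}\le j.
\end{equation}

If $E_1,E_2\in\Ps$ lie in disjoint compact sets, test functions can be chosen
independently near the two sets, and so
\begin{equation}
\label{add}
\ind Q_{E_1\cup E_2}=\ind Q_{E_1}+\ind Q_{E_2}.
\end{equation}

If $E_n,E\in\Ps$, $\chi_{E_n}\to\chi_E$ in $L^1(\R^N)$ and $\sup_nP(E_n)<\infty$,
then, as in \cite{BBG},
\begin{equation}
\label{usc}
\limsup_n\sigma_j(E_n)\le\sigma_j(E).
\end{equation}
Indeed, let $Q_{\sigma,E}$ be negative definite on a space $S$ of dimension
$j+1$. The restrictions of the forms $Q_{\sigma,E_n}$ to $S$ are bounded. By the
lower semicontinuity of $E\mapsto\int v^2d\mu_E$, each of their limit points is
at most $Q_{\sigma,E}$. Hence they are negative definite for large $n$.

\vskip10pt\noindent
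{\it The normalized problem.}\;
Let $\As:=\{E\in\Ps:\ind Q_E\le k\}$. Since $\sigma_1(B_1)=1$, we have
$\ind Q_{B_1}=1$ and $B_1\in\As$. By scaling and (\ref{index}), the solutions of
(\ref{pb}) in $\Ps$ are exactly the dilations of the solutions of
\begin{equation}
\label{norm}
\max\{|E|\,:\,E\in\As\},
\end{equation}
and every solution of (\ref{norm}) has $\sigma_k=1$.

Given $E\in\As$, we call an open set $U$ {\it stable} if $Q_E(v)\ge0$ for every
Lipschitz function $v$ with compact support in $U$. A family of pairwise disjoint
unstable sets has at most $k$ members.

\vskip10pt\noindent
{\it The energy space.}\;
For an open set $\Om\in\Ps$, let $X(\Om)$ be the closure in
$H^1(\Om)\times L^2(\mu_\Om)$ of the pairs $(v_{|\Om},v_{|\partial^*\Om})$ with
$v\in C^\infty_c(\R^N)$. We use the same letter for the two components. By
(\ref{fried}), $X(\Om)$ is a Hilbert space for the norm
$$
\|v\|^2:=\int_\Om|\nabla v|^2+\int v^2\,d\mu_\Om .
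$$
We say that $\sigma$ is an {\it eigenvalue} of $\Om$ if there is
$u\in X(\Om)\setminus\{0\}$ such that
\begin{equation}
\label{weak}
\int_\Om\nabla u\cdot\nabla v=\sigma\int uv\,d\mu_\Om
\qquad\text{for all } v\in X(\Om).
\end{equation}
Such a function $u$ is harmonic in $\Om$.

\section{Some auxiliary results}
\label{aux}

We start from a variant of the classical minimizing hull (see for instance
\cite{HI}).

\begin{definition}
Let $E\in\Ps$ and $\Lambda>0$. A $\Lambda$-hull of $E$ is a minimizer of
$P(G)+\Lambda|G|$ among the sets $G\in\Ps$ which contain $E$.
\end{definition}

A $\Lambda$-hull $F$ exists, by compactness in $L^1_{\rm loc}$ and lower
semicontinuity. Any set containing $F$ contains $E$, so that
\begin{equation}
\label{outer}
P(F)\le P(G)+\Lambda|G\setminus F|\qquad\text{for all } G\in\Ps,\ G\supseteq F.
\end{equation}
The next proposition is the monotonicity property announced in the Introduction.

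\begin{proposition}
\label{mono}
Let $F$ be a $\Lambda$-hull of $E\in\Ps$. Then
$$
Q_{\sigma,F}(v)\ge Q_{\sigma,E}(v)
\qquad\text{for all } v\in C^\infty_c(\R^N),\ 0<\sigma\le\Lambda .
$$
In particular, $\sigma_j(F)\ge\sigma_j(E)$ whenever $\sigma_j(E)\le\Lambda$.
\end{proposition}

\begin{proof}
Let $w:=v^2$ and $A_t:=\{w>t\}$. For almost every $t>0$, the set $A_t$ is smooth
by Sard's theorem, and $\mu_E(\partial A_t)=\mu_F(\partial A_t)=0$. The set
$$
G_t:=(E\cap A_t)\cup(F\setminus A_t)
$$
contains $E$ and has measure $|F|-|(F\setminus E)\cap A_t|$. The minimality of
$F$ and (\ref{glue}) give
$$
\mu_F(A_t)+\Lambda|(F\setminus E)\cap A_t|\le
\mu_E(A_t)+\hs^{N-1}\big((F^{(1)}\setminus E^{(1)})\cap\{w=t\}\big).
$$
We integrate over $t>0$. Since $F^{(1)}\setminus E^{(1)}$ and $F\setminus E$
agree almost everywhere, the coarea formula yields
$$
\int w\,d\mu_F-\int w\,d\mu_E\le\int_{F\setminus E}\big(|\nabla w|-\Lambda w\big).
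$$
Consequently, for $\sigma\le\Lambda$,
\begin{align*}
Q_{\sigma,F}(v)-Q_{\sigma,E}(v)
&\ge\int_{F\setminus E}\big(|\nabla v|^2-2\sigma|v||\nabla v|+\sigma\Lambda v^2\big)\\
&\ge\int_{F\setminus E}\big(|\nabla v|-\sigma|v|\big)^2\ge0 .
\end{align*}
The last assertion follows from (\ref{index}).
\end{proof}

The consequences of (\ref{outer}) in the next statement are standard (compare
\cite{DV} for $\Lambda=0$).

\begin{proposition}
\label{dens}
Let $F\in\Ps$ satisfy (\ref{outer}) with $\Lambda=1$. Then $F$ coincides almost
everywhere with the open set
$$
\Om:=\{x\in\R^N\,:\,|B_r(x)\setminus F|=0\ \text{for some } r>0\},
$$
and for all $x\notin\Om$ and $0<r\le1$ we have
\begin{equation}
\label{density}
|B_r(x)\setminus\Om|\ge4^{-N}\omega_Nr^N,\qquad
\mu_\Om(B_r(x))\le(N+1)\omega_Nr^{N-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $x\notin\Om$, so that $m(r):=|B_r(x)\setminus F|>0$ for all $r>0$. Taking
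$G=F\cup B_r(x)$ in (\ref{outer}), we find for almost every $r$
$$
\mu_F(B_r(x))\le m'(r)+m(r).
$$
This gives the upper bound for $\mu_F(B_r(x))$. By the isoperimetric inequality,
for almost every $r\le1$,
$$
N\omega_N^{\frac1N}m^{\frac{N-1}{N}}\le P(B_r(x)\setminus F)\le 2m'+m
\le2m'+\omega_N^{\frac1N}m^{\frac{N-1}{N}}.
$$
Thus $(m^{1/N})'\ge\frac{N-1}{2N}\omega_N^{1/N}\ge\frac14\omega_N^{1/N}$, and
$m(r)\ge4^{-N}\omega_Nr^N$. In particular $x\notin F^{(1)}$. The inclusion
$\Om\subseteq F^{(1)}$ is obvious, so $\Om=F^{(1)}$, and the Lebesgue density
theorem gives $|\Om\triangle F|=0$.
\end{proof}

We shall also enlarge a set by adding the region below a graph. For a function
$p=p(x')$ of class $C^2$, we write
$$
\Ms p:=\dv\frac{\nabla p}{\sqrt{1+|\nabla p|^2}}
=\operatorname{tr}\big(M(\nabla p)D^2p\big).
$$
Here $M(q)$ is a symmetric matrix with eigenvalues in $[(1+|q|^2)^{-3/2},1]$.

\begin{proposition}
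\label{calib}
Let $\Om\in\Ps$, let $W$ be open and let $p$ be of class $C^2$. Assume that
$A:=\{x\in W\setminus\Om:x_N<p(x')\}$ is relatively compact in $W$. Then
$\Om\cup A\in\Ps$, and for every bounded nonnegative $w\in C^1(\R^N)$
$$
\int w\,d\mu_{\Om\cup A}-\int w\,d\mu_\Om\le\int_A\big(|\nabla w|-w\,\Ms p\big).
$$
\end{proposition}

\begin{proof}
Let $G:=\{x_N<p(x')\}$. The set $\Om\cup A$ coincides with $\Om\cup G$ in $W$ and
with $\Om$ outside a compact subset of $W$, so it belongs to $\Ps$. By the first
formula in (\ref{oper}), the left-hand side is at most
$$
\int_{W\cap\partial G\cap\Om^{(0)}}w\,d\hs^{N-1}
-\int_{W\cap\partial^*\Om\cap G^{(1)}}w\,d\hs^{N-1}.
$$
The unit field $z:=(-\nabla p,1)/\sqrt{1+|\nabla p|^2}$ equals $\nu_G$ on
$\partial G$. By the second formula in (\ref{oper}) and the divergence theorem,
the last expression is at most $\int_A\dv(wz)$. Since $\dv z=-\Ms p$, the result
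follows.
\end{proof}

The last result of this section confines the sets of $\As$.

\begin{proposition}
\label{conf}
There is $R=R(N)$ such that every $E\in\As$ is contained, up to a negligible set,
in a union of at most $k$ pairwise disjoint closed balls whose radii have sum at
most $2kR$.
\end{proposition}

\begin{proof}
Let $R\ge1$, let $B_R(x)$ be stable, and set $m(s):=|E\cap B_s(x)|$. For
$0<s<s+h<R$, let $v$ be a cutoff function equal to $1$ on $B_s(x)$ and to $0$
outside $B_{s+h}(x)$, with $0\le v\le1$ and $|\nabla v|\le1/h$. Stability and
(\ref{sob}) give
\begin{equation}
\label{cacc}
\mu_E(B_s(x))\le\int v^2d\mu_E\le\frac{m(s+h)}{h^2},\qquad
m(s)^{\frac{N-1}{N}}\le C\Big(\frac1h+\frac1{h^2}\Big)m(s+h).
\end{equation}
By the second inequality, the numbers $a_j:=R^{-N}m\big((1+2^{-j})R/4\big)$ satisfy
$$
a_{j+1}\le(C4^ja_j)^{\frac{N}{N-1}}.
$$
Hence $a_j\to0$ if $a_0$ is below a dimensional constant. In terms of
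$$
\theta(x):=\frac{|E\cap B_{R/2}(x)|}{|B_{R/2}|},
$$
there is $\varepsilon_N\in(0,\frac12)$ such that $\theta(x)\le\varepsilon_N$
implies $|E\cap B_{R/4}(x)|=0$.

The first inequality in (\ref{cacc}), with $s=R/2$ and $h=R/4$, and the relative
isoperimetric inequality give
$$
\min\{\theta(x),1-\theta(x)\}^{\frac{N-1}{N}}\le CR^{1-N}\mu_E(B_{R/2}(x))\le\frac CR .
$$
We fix $R$ so large that this implies
$\min\{\theta(x),1-\theta(x)\}\le\varepsilon_N$.

Take a maximal family of pairwise disjoint unstable balls $B_R(x_i)$. It has at
most $k$ members, and $B_R(x)$ is stable whenever $x$ lies outside all the balls
$\overline B_{2R}(x_i)$. Two intersecting closed balls are contained in a closed
ball whose radius is the sum of their radii. By successive mergings we therefore
cover the balls $\overline B_{2R}(x_i)$ with a family as in the statement.

The complement $U$ of the union of this family is connected. On $U$ the function
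$\theta$ is continuous, tends to $0$ at infinity, and takes no value in
$(\varepsilon_N,1-\varepsilon_N)$. So $\theta\le\varepsilon_N$ on $U$, and
$|E\cap U|=0$.
\end{proof}

\section{The main result}
\label{main}

In the following theorem, the existence of a bounded measurable solution is due
to \cite{BBG}. We include a proof, which is short at this point.

\begin{theorem}
\label{thmain}
Let $N\ge2$ and $k\ge1$. Problem (\ref{pb}) has a solution in $\Ps$. Every
solution coincides almost everywhere with a bounded open set $\Om$ which has the
following properties, where $\sigma:=\sigma_k(\Om)$.
\begin{itemize}
\item[(a)] $P(\Om)\le P(G)+\sigma|G\setminus\Om|$ for every $G\in\Ps$ containing
$\Om$.
\item[(b)] For all $x\notin\Om$ and $0<r\le1/\sigma$,
$$
|B_r(x)\setminus\Om|\ge4^{-N}\omega_Nr^N,\qquad
\mu_\Om(B_r(x))\le(N+1)\omega_Nr^{N-1}.
$$
\item[(c)] $\Omb$ has at most $k$ connected components, and $\R^N\setminus\Om$ is
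connected.
\item[(d)] $\hs^{N-1}$-almost every point of $\partial^*\Om$ lies on the boundary
of an open ball contained in $\Om$, and the projection $X(\Om)\to H^1(\Om)$ is
injective.
\item[(e)] $\sigma_{k-1}(\Om)<\sigma_k(\Om)$, and
$\sigma_0(\Om),\dots,\sigma_k(\Om)$ are eigenvalues of $\Om$ in the sense of
(\ref{weak}).
\item[(f)] If $N=3$, then $|\partial\Om|=0$ and $\Om$ is the interior of $\Omb$.
\end{itemize}
\end{theorem}

We prepare the proof with four lemmas on the normalized problem.

\begin{lemma}
\label{exist}
Problem (\ref{norm}) has a solution. Every solution satisfies (\ref{outer}) with
$\Lambda=1$.
\end{lemma}

\begin{proof}
By Proposition \ref{mono}, a $1$-hull of a set of $\As$ belongs to $\As$. So a
solution coincides almost everywhere with its $1$-hulls, which proves the second
assertion.

For the same reason, there is a maximizing sequence $(F_n)$ of sets satisfying
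(\ref{outer}) with $\Lambda=1$. Let $Y_n$ be the union of balls associated with
$F_n$ by Proposition \ref{conf}. Then $|F_n|\le|Y_n|$ and
$P(F_n)\le P(Y_n)+|Y_n|$ are bounded. By (\ref{add}), we may translate separately
the parts of $F_n$ lying in the different balls of $Y_n$, so that they lie in $k$
fixed disjoint closed balls of radius $2kR$. A subsequence then converges in
$L^1(\R^N)$. By (\ref{usc}), its limit solves (\ref{norm}).
\end{proof}

In the next three lemmas, $\Om$ is the open representative of a solution of
(\ref{norm}) given by Proposition \ref{dens}. It is bounded by Proposition
\ref{conf}.

We first touch $\partial\Om$ from inside on a set of positive area. The method of
sliding paraboloids is that of Savin \cite{Sa}. Fix a point of $\partial^*\Om$,
and choose coordinates in which it is the origin and $\nu_\Om(0)=e_N$. Note that
$0\notin\Om$. Let
$$
Z:=\{|x'|\le2r,\ |x_N|\le2r\}.
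$$
For all sufficiently small $r\le1$ we have
\begin{equation}
\label{flat}
Z\setminus\Om\subseteq\{x_N>-r/16\}.
\end{equation}
Indeed, if this fails, (\ref{density}) shows that
$(B_{3r}(0)\cap\{x_N<0\})\setminus\Om$ has measure at least $cr^N$, and the
blow-up theorem excludes this for small $r$. For such an $r$, and for
$y\in\R^{N-1}$, define
\begin{equation}
\label{defb}
b(y):=\min_{x\in Z\setminus\Om}\Big(x_N+\frac{|x'-y|^2}{r}\Big),\qquad
\varphi(x'):=\max_{|y|\le r/4}\Big(b(y)-\frac{|x'-y|^2}{r}\Big).
\end{equation}
Let $\Gamma$ be the compact set of the points $x$ which realize $b(y)$ for some
$|y|\le r/4$, and let $\Gamma'$ be its projection on $\R^{N-1}$. We call $\Gamma$
a {\it contact set}.

Since $0\in Z\setminus\Om$, we have $b(y)\le r/16$ for $|y|\le r/4$. By
(\ref{flat}), the corresponding minimum points satisfy
\begin{equation}
\label{loc}
|x'-y|<r/2,\qquad |x_N|\le r/16 .
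\end{equation}
Hence $\Gamma\subseteq B_r(0)$. The function $\varphi+|x'|^2/r$ is convex,
$\varphi$ is $7$-Lipschitz on $\{|x'|\le3r\}$, and
\begin{equation}
\label{phi}
\begin{gathered}
\varphi\le r/16,\qquad \varphi(x')\le-r/2\ \text{ if } |x'|\ge r,\\
x_N\ge\varphi(x')\ \text{ on } Z\setminus\Om,\qquad x_N=\varphi(x')\ \text{ on }\Gamma.
\end{gathered}
\end{equation}

\begin{lemma}
\label{contact}
We have $\mu_\Om(\Gamma)=\hs^{N-1}(\Gamma)\ge\leb^{N-1}(\Gamma')\ge cr^{N-1}$.
\end{lemma}

\begin{proof}
We begin with a pointwise form of the curvature bound. Let $\bar x\notin\Om$, and
let $p$ be of class $C^2$, with $p(\bar x')=\bar x_N$ and $x_N\ge p(x')$ for all
$x\notin\Om$ near $\bar x$. We claim that
\begin{equation}
\label{visc}
\Ms p(\bar x')\le1 .
\end{equation}
Suppose not. After subtracting from $p$ a small multiple of $|x'-\bar x'|^2$, we
find a ball $W$ centered at $\bar x$ on which $\Ms p>1$, and such that $\bar x$
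is the only point of $\overline W\setminus\Om$ with $x_N\le p(x')$. For small
$t>0$, the set
$$
A:=\{x\in W\setminus\Om\,:\,x_N<p(x')+t\}
$$
is relatively compact in $W$, and $|A|>0$ by (\ref{density}). Proposition
\ref{calib} with $w=1$ gives $P(\Om\cup A)+|A|<P(\Om)$. This contradicts
(\ref{outer}) and proves (\ref{visc}).

Now consider the convex function
$$
g(y):=\frac{|y|^2-r\,b(y)}{2}
=\max_{x\in Z\setminus\Om}\Big(x'\cdot y-\frac{|x'|^2}{2}-\frac{r x_N}{2}\Big).
$$
If $x$ realizes $b(y)$, then $x'$ is a subgradient of $g$ at $y$. By
Alexandrov's theorem \cite{EG}, $g$ has a second order expansion at almost every
point. Let $\bar y$ be such a point with $|\bar y|<r/4$, and let $\bar x$ realize
$b(\bar y)$. Then $\bar x'=\nabla g(\bar y)$, and $\bar x$ is interior to $Z$.

Let $e\in\R^{N-1}$ be a unit vector, and set $\gamma:=D^2g(\bar y)e\cdot e$ and
$m:=3N$. For $x\in Z\setminus\Om$, put $\xi:=x'-\bar x'$ and
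$y:=\bar y+m(\xi\cdot e)e$. The inequality
$$
\frac{r x_N}{2}\ge x'\cdot y-\frac{|x'|^2}{2}-g(y),
$$
which is an equality for $x=\bar x$, becomes
$$
\frac r2(x_N-\bar x_N)\ge\xi\cdot(\bar y-\bar x')-\frac{|\xi|^2}{2}
+\frac{2m-\gamma m^2}{2}(\xi\cdot e)^2+o(|\xi|^2).
$$
We absorb the error in a term $-\eta|\xi|^2$, apply (\ref{visc}) and let
$\eta\to0$. With $q:=2(\bar y-\bar x')/r$, we obtain
$$
(2m-\gamma m^2)\,M(q)e\cdot e\le\operatorname{tr}M(q)+\frac r2\le N .
$$
By (\ref{loc}) we have $|q|\le1$, hence $M(q)e\cdot e\ge1/3$. It follows that
$2m-\gamma m^2\le3N$, that is $\gamma\ge1/(3N)$.

The singular part of the Hessian of a convex function is nonnegative. Therefore
$g-|y|^2/(6N)$ is convex on $\{|y|<r/4\}$. If $x,\tilde x$ realize
$b(y),b(\tilde y)$ for two points of this ball, we get
$$
|y-\tilde y|\le3N|x'-\tilde x'|.
$$
So a $3N$-Lipschitz map sends a subset of $\Gamma'$ onto $\{|y|<r/4\}$, and
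$\leb^{N-1}(\Gamma')\ge cr^{N-1}$.

Finally, $\Om$ contains the region below a paraboloid near each point of
$\Gamma$, so $\Gamma\cap\Om^{(0)}=\emptyset$. By (\ref{density}) also
$\Gamma\cap\Om^{(1)}=\emptyset$. Federer's theorem gives
$\mu_\Om(\Gamma)=\hs^{N-1}(\Gamma)$.
\end{proof}

We do not know that the trace $X(\Om)\to L^2(\mu_\Om)$ is compact. To produce an
eigenfunction, we add a thin layer over a contact set. Its volume is of first
order in the thickness, so optimality forces $\sigma_k$ to decrease at first
order. This prevents the test functions from converging weakly to zero.

\begin{lemma}
\label{eigen}
The number $\sigma_k(\Om)=1$ is an eigenvalue of $\Om$.
\end{lemma}

\begin{proof}
We fix $Z$, $\varphi$ and $\Gamma$ as above. In this proof the constants may
depend on $r$ and $\Om$. For $0<t<r/8$, let $\varphi_t$ be a mollification of
$\varphi$ with $|\varphi_t-\varphi|\le t/2$ on $\{|x'|\le2r\}$. Then
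$D^2\varphi_t\ge-\frac2rI$, so that $\Ms\varphi_t\ge-2N/r$. Define
$$
A_t:=\{x\in\operatorname{int}(Z)\setminus\Om\,:\,x_N<\varphi_t(x')+t\},
\qquad\Om_t:=\Om\cup A_t .
$$
By (\ref{flat}) and (\ref{phi}), every $x\in A_t$ satisfies
\begin{equation}
\label{layer}
\varphi(x')\le x_N<\varphi(x')+2t,\qquad\varphi(x')>-r/2,\qquad|x'|<r,\qquad|x_N|<r .
\end{equation}
Thus Proposition \ref{calib} applies. Taking $w=v^2$ and using
$|\nabla w|\le|\nabla v|^2+v^2$, we obtain
\begin{equation}
\label{pert}
Q_\Om(v)\le Q_{\Om_t}(v)+C_0\int_{A_t}v^2,\qquad C_0:=1+\frac{2N}{r}.
\end{equation}

Let us estimate $|A_t|$ from below. Put $s:=t/16$. For $x\in\Gamma$, the
Lipschitz bound on $\varphi$ gives $B_s(x)\setminus\Om\subseteq A_t$. By Lemma
\ref{contact}, a maximal $2s$-separated subset of $\Gamma$ has at least
$cs^{1-N}$ points. So (\ref{density}) yields $|A_t|\ge ct$.

Since $\Om$ solves (\ref{pb}), we have $\sigma_k(\Om_t)^N|\Om_t|\le|\Om|$. Hence
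there is $a>0$ such that $\sigma_k(\Om_t)<(1+2at)^{-1}$ for small $t$. This means
that there is a space $S_t\subseteq C^\infty_c(\R^N)$ of dimension $k+1$ such that
\begin{equation}
\label{drop}
Q_{\Om_t}(v)<-2at\int_{\Om_t}|\nabla v|^2\qquad\text{for all } v\in S_t\setminus\{0\}.
\end{equation}

Next we estimate the last term of (\ref{pert}). Fix $0<\ell\le r/2$ with
$12C_0\ell\le a$, and let
$$
D:=\{x\,:\,|x'|<r,\ \varphi(x')>-r/2,\ \ell<\varphi(x')-x_N<2\ell\}.
$$
By (\ref{phi}), the closure of $D$ is a compact subset of $\Om$. Let $2t\le\ell$
and $x\in A_t$. The vertical segment from $x$ to any point of $D$ below it lies
in $\Om_t$ and has length at most $3\ell$. By (\ref{layer}), the vertical
sections of $A_t$ have length at most $2t$. Integrating along vertical lines, we
get
$$
\int_{A_t}v^2\le\frac{4t}{\ell}\int_Dv^2+12\,t\ell\int_{\Om_t}|\nabla v|^2 .
$$
Together with (\ref{pert}) and (\ref{drop}), this gives, with $C_1:=4C_0/\ell$,
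\begin{equation}
\label{key}
Q_\Om(v)+at\int_\Om|\nabla v|^2<C_1t\int_Dv^2
\qquad\text{for all } v\in S_t\setminus\{0\}.
\end{equation}

Let $L$ be the bounded self-adjoint operator on $X(\Om)$ which represents
$Q_\Om$, and let $X_-$ be its spectral subspace for $(-\infty,0)$. Since smooth
functions are dense in $X(\Om)$, we have $\dim X_-\le k$. The inequality
(\ref{key}) is strict, so $S_t$ embeds injectively in $X(\Om)$. Hence there is
$v_t\in S_t$ orthogonal to $X_-$ with $\|v_t\|=1$.

Then $Q_\Om(v_t)\ge0$, and so $\int_\Om|\nabla v_t|^2\ge\frac12$. By (\ref{key})
and (\ref{fried}),
$$
\int_Dv_t^2\ge\frac{a}{2C_1},\qquad
\|Lv_t\|^2\le\|L\|\,Q_\Om(v_t)\le Ct,
$$
where we used that $L\ge0$ on the invariant subspace $X_-^\perp$. Let $u$ be a
weak limit point of $v_t$ as $t\to0$. Then $Lu=0$, which is (\ref{weak}) with
$\sigma=1$. By Rellich's theorem $\int_Du^2>0$, so $u\ne0$.
\end{proof}

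\begin{lemma}
\label{three}
If $N=3$, then $|\partial\Om|=0$.
\end{lemma}

\begin{proof}
Given $x$, let $K_s$ be the open cube with center $x$ and side $2s$, and let
$p(s):=\mu_\Om(K_s)$. At most $k$ points have no stable neighborhood, and
$\mu_\Om$ is singular with respect to the Lebesgue measure. So almost every
$x\notin\Om$ has a stable neighborhood, belongs to $\Om^{(0)}$, and satisfies
$p(s)=o(s^3)$. It suffices to show that such a point is not in $\Omb$.

Let $\varepsilon>0$ be a small absolute constant. Choose $r\le1$ such that
$\overline K_r$ lies in a stable set, $|\Om\cap K_r|\le\frac12|K_{r/2}|$ and
$p(r)\le\varepsilon r^3$. For $r/2\le s<s'\le r$, put $h:=s'-s$. The relative
isoperimetric inequality gives
\begin{equation}
\label{iso}
|\Om\cap K_{s'}|\le Cp(s')^{3/2}.
\end{equation}
We claim that
\begin{equation}
\label{step}
|\Om\cap K_{s'}|\le\frac{hr^2}{8}\quad\Longrightarrow\quad
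p(s)\le C\,\frac{p(s')^2}{h^3}.
\end{equation}

Take $x$ as the origin, and consider the sections of $\Om\cap K_{s'}$ by the
planes $x_i=t$, with $s<t<s'$. The levels $t$ whose section has area greater than
$r^2/2$ have measure at most $h/4$. By the slicing theorem, the same holds for
the levels whose section has perimeter greater than $4p(s')/h$ in the open
square. For the remaining levels, which have measure at least $h/2$, the relative
isoperimetric inequality in the square bounds the area by $C(p(s')/h)^2$. The
same applies for $-s'<t<-s$.

Hence there are Lipschitz functions $0\le\eta_i\le1$, equal to $1$ on $[-s,s]$
and to $0$ outside $(-s',s')$, such that $|\eta_i'|\le2/h$ and $\eta_i'$ vanishes
almost everywhere outside these remaining levels. The function
$v:=\eta_1(x_1)\eta_2(x_2)\eta_3(x_3)$ satisfies
$\int_\Om|\nabla v|^2\le Cp(s')^2/h^3$, and stability gives (\ref{step}).

Let $s_j:=(1+2^{-j})r/2$. We prove by induction that
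$p(s_j)\le\varepsilon8^{-j}r^3$. If this holds for $j$ and $\varepsilon$ is
small, then (\ref{iso}) gives the hypothesis of (\ref{step}) for $s'=s_j$ and
$s=s_{j+1}$, where $h=2^{-j-2}r$. Therefore
$$
p(s_{j+1})\le C\varepsilon^28^{-j}r^3\le\varepsilon8^{-j-1}r^3 .
$$
Letting $j\to\infty$ in (\ref{iso}), we obtain $|\Om\cap K_{r/2}|=0$. Since $\Om$
is open, $x\notin\Omb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By scaling it suffices to consider problem (\ref{norm}), for which $\sigma=1$.
Existence, openness, boundedness, (a) and (b) follow from Lemma \ref{exist} and
Propositions \ref{dens} and \ref{conf}.

Let us prove (c). If $\Omb$ had more than $k$ components, it would split into
$k+1$ disjoint nonempty compact sets. Each of them would contain a nonempty open
part of $\Om$, which has positive perimeter. Cutoff functions of these compact
sets, with disjoint supports, would then give $\ind Q_\Om\ge k+1$.

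If $\R^N\setminus\Om$ were disconnected, it would split into two disjoint
nonempty closed sets. One of them, say $K$, would be compact, because $\Om$ is
bounded. By (b) we would have $|K|>0$. The set $G:=\Om\cup K$ contains a
neighborhood of $K$, so $\mu_G\le\mu_\Om$ and $Q_G\ge Q_\Om$. Thus $G\in\As$ and
$|G|>|\Om|$, which is impossible.

We turn to (d). Let $T$ be a Borel set which contains $\mu_\Om$-almost all of
every contact set. By Lemma \ref{contact} and (b),
$$
\liminf_{r\to0}\frac{\mu_\Om(T\cap B_r(x))}{\mu_\Om(B_r(x))}>0
\qquad\text{for all } x\in\partial^*\Om .
$$
By the differentiation theorem for Radon measures, $T$ has full $\mu_\Om$-measure.

We apply this first to the $F_\sigma$ set of the boundary points touched by an
interior ball, which contains every contact set. This gives the first assertion.
Next, let $v_n\in C^\infty_c(\R^N)$ converge to $0$ in $H^1(\Om)$ and to $f$ in
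$L^2(\mu_\Om)$. By (\ref{phi}) and the trace theorem below the Lipschitz graph of
$\varphi$, we have $f=0$ almost everywhere on every contact set. Taking
$T=\{f=0\}$, we conclude that $f=0$, which is the second assertion.

As for (e), suppose that $\sigma_{k-1}(\Om)\ge1$. By (\ref{index}) and
(\ref{add}), the union of $\Om$ with a distant unit ball would belong to $\As$,
against maximality. So $\sigma_{k-1}(\Om)<\sigma_k(\Om)$.

The numbers $(1+\sigma_j(\Om))^{-1}$ are the max-min values of the bounded
self-adjoint operator on $X(\Om)$ which represents $\int v^2d\mu_\Om$. For $j<k$
they are greater than $(1+\sigma_k(\Om))^{-1}$, so they lie above the essential
spectrum and are eigenvalues of this operator. This is equivalent to (\ref{weak})
with $\sigma=\sigma_j(\Om)$. The case $j=k$ is Lemma \ref{eigen}.

Finally let $N=3$. Then $|\partial\Om|=0$ by Lemma \ref{three}. If
$B_r(x)\subseteq\Omb$, it follows that $|B_r(x)\setminus\Om|=0$, and $x\in\Om$ by
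(b). This proves (f).
\end{proof}

The question raised in the Introduction is answered by the following consequence.

\begin{corollary}
Let $N\ge3$, $k\ge1$ and $V>0$. The problem
$$
\max\{\sigma_k(\Om)\,:\,\Om\subseteq\R^N\ \text{open and bounded},\
P(\Om)<\infty,\ |\Om|=V\}
$$
has a solution $\Om$ for which $\sigma_k(\Om)$ is an eigenvalue. In particular,
$\sigma_k(\Om)\ge\sigma_k(\Om')$ for every bounded Lipschitz open set $\Om'$ of
volume $V$.
\end{corollary}

\begin{proof}
Dilate the set given by Theorem \ref{thmain} so that its volume is $V$.
\end{proof}

\begin{remark}
Openness extends to more general spectral functionals, such as sums or products
of the first $k$ nontrivial eigenvalues. Let $\Phi$ be nondecreasing in each of
its $k$ variables, and write $\Sigma(E):=(\sigma_1(E),\dots,\sigma_k(E))$. Suppose
that $\Om$ maximizes $\Phi(\Sigma(E))$ among the sets $E\in\Ps$ with $|E|=|\Om|$,
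that $\sigma_k(\Om)>0$, and that $\Phi(t\Sigma(\Om))>\Phi(\Sigma(\Om))$ for all
$t>1$.

Let $F$ be a $\sigma_k(\Om)$-hull of $\Om$, and let $t:=(|F|/|\Om|)^{1/N}$. By
Proposition \ref{mono}, the competitor $t^{-1}F$ satisfies
$\Sigma(t^{-1}F)\ge t\Sigma(\Om)$ in each component. Hence $t=1$. By Propositions
\ref{dens} and \ref{conf}, $\Om$ coincides almost everywhere with a bounded open
set satisfying (a) and (b).
\end{remark}

\section{Non-regularity examples}
\label{exs}

The first example shows that openness is a consequence of exact optimality, and
cannot be obtained from a lower bound on $|E|^{1/N}\sigma_k(E)$ short of the
maximum. The second shows that for $N\ge3$ properties (a) and (b) allow cusps, so
that further regularity needs other competitors.

\vskip10pt\noindent
EXAMPLE 1.\;\;
Let $E\in\Ps$ be open and bounded, let $\overline B_\delta(x)\subseteq E$, and set
$E_\rho:=E\setminus\overline B_\rho(x)$. We first check that
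\begin{equation}
\label{hole}
\liminf_{\rho\to0}\sigma_k(E_\rho)\ge\sigma_k(E).
\end{equation}
Given $v\in C^\infty_c(\R^N)$, let $\tilde v$ be the Lipschitz function obtained
by harmonic replacement in $B_\delta(x)$. Expanding in spherical harmonics, we
find
$$
\int_E|\nabla\tilde v|^2\le\frac{\delta^N+\rho^N}{\delta^N-\rho^N}
\int_{E_\rho}|\nabla v|^2 .
$$
Integration along rays and (\ref{fried}) give
$$
\int_{\partial B_\rho(x)}v^2\,d\hs^{N-1}\le
o(1)\Big(\int_{E_\rho}|\nabla v|^2+\int v^2\,d\mu_{E_\rho}\Big)
$$
as $\rho\to0$, uniformly in $v$. Hence, if $\sigma<\sigma'$ and $\rho$ is small,
$Q_{\sigma,E_\rho}(v)<0$ implies $Q_{\sigma',E}(\tilde v)<0$. This proves
(\ref{hole}).

Now let $\Om$ be an open solution of (\ref{norm}), and let $0<\varepsilon<1$. We
remove from $\Om$, one at a time, pairwise disjoint closed balls whose union is
dense in $\Om$. By (\ref{hole}), the radii can be chosen so small that at every
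step $\sigma_k>1-\varepsilon$, the volume exceeds $(1-\varepsilon)|\Om|$, and the
perimeter is less than $P(\Om)+1$. By (\ref{usc}), the limit set $E$ satisfies
$$
\sigma_k(E)\ge1-\varepsilon,\qquad|E|\ge(1-\varepsilon)|\Om| .
$$
On the other hand, $|B\setminus E|>0$ for every ball $B$.

\vskip10pt\noindent
EXAMPLE 2.\;\;
Let $N\ge3$, $f(t):=\frac18\big((1-t^2)_+\big)^2$ and
$$
E:=\{x\in\R^N\,:\,|x'|<f(x_N)\}.
$$
This set has two quadratic cusps. The function $f$ is of class $C^{1,1}$, with
$f''\le1$. The unit field
$$
z(x):=\frac{\big(x'/|x'|,\,-f'(x_N)\big)}{\sqrt{1+f'(x_N)^2}}
$$
is locally Lipschitz away from the axis $x'=0$. It equals $\nu_E$ on
$\partial^*E$, and
$$
\dv z=\frac{N-2}{|x'|\sqrt{1+(f')^2}}-\frac{f''}{(1+(f')^2)^{3/2}}\ge-1 .
$$
Since $N\ge3$, the function $1/|x'|$ is locally integrable, and a cutoff around
the axis shows that the divergence theorem for $z$ holds on bounded sets of
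finite perimeter. For a bounded $G\in\Ps$ containing $E$, we obtain
$$
P(G)\ge\int_G\dv z\ge\int_E\dv z-|G\setminus E|=P(E)-|G\setminus E| .
$$
Intersecting with a large ball gives the same inequality for unbounded $G$. So
$E$ satisfies (\ref{outer}) with $\Lambda=1$, and hence (\ref{density}), although
its boundary is not Lipschitz.

\end{document}
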